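# The Strategic Topology on Information Structures Is the Weak Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the coarsest topology on common prior information structures that makes equilibrium outcomes continuous in the sense of Bergemann, Morris and Veiel (2024). It is the weak topology. Contrary to their main theorem, approximate common knowledge is neither necessary nor sufficient. We also find the optimal rate: the distribution of the first $m$ orders of beliefs determines outcomes up to an error of order $1/\sqrt m$, and no smaller order is possible. If approximate obedience is required conditional on each recommendation, approximate common knowledge does matter, and we characterize convergence in that case too.

## 1 Introduction

### 1.1 Motivation and Results

An analyst who specifies a common prior over states and belief hierarchies can hope to get it only approximately right. Which errors leave her predictions intact? Since Rubinstein (1989), the usual answer has been that errors at arbitrarily high orders of belief can matter.

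Bergemann, Morris and Veiel (2024), henceforth BMV, make the question precise for belief-invariant Bayes correlated equilibrium (BIBCE). They seek the coarsest topology under which, in every finite game, the equilibrium outcomes of one structure are close to interim approximate equilibrium outcomes of nearby structures. Their Theorem 1 states that this is an approximate common knowledge (ACK) topology.

We keep their definitions and show that the answer is instead the weak topology (Theorem 1). Their theorem is incorrect as stated, in both directions (Proposition 4). Infection arguments fail because a mediator can randomize over the point at which the infection stops. Each type is then rarely on the frontier, so every type's expected loss is small.

We then measure how much the tails of hierarchies matter. Two structures with the same distribution of the first $m$ orders of beliefs are at strategic distance $O(1/\sqrt m)$. A single game with four actions per player attains this rate (Theorem 2).

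Finally, one may require that every recommendation, however unlikely, be nearly optimal. This is what an infection argument needs. Convergence then holds exactly when each correlating device of the limit can be reproduced with approximate common knowledge (Theorem 3). For finite limits, this reduces to weak convergence together with an ACK condition. For infinite limits it does not.

### 1.2 Alternative Topologies and Related Literature

Monderer and Samet (1996) and Kajii and Morris (1998) characterize continuity of Bayes Nash equilibrium on fixed state or type spaces by common $p$-belief. Engl (1995) and Jackson, Rodriguez-Barraquer and Tan (2012) obtain continuity of *ex ante* approximate equilibria. The latter obtain interim statements under stronger convergence of beliefs. Theorem 1 is an interim statement with no such hypothesis. It is compatible with the failure of *exact* equilibria to be robust, studied by Kajii and Morris (1997) and, for BIBCE, by Morris and Ui (2025).

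For zero-sum games, the value is weakly continuous (Mertens, Sorin and Zamir, 2015, Chapter III). Gensbittel, Pęski and Renault (2022) show that this continuity is uniform over games at countable structures, but not in general. Our results cover all finite games and all common priors. We know of no earlier rate in the order of beliefs for equilibrium outcomes.

Dekel, Fudenberg and Morris (2006) and Chen, Di Tillio, Faingold and Xiong (2017) study a strategic topology on individual hierarchies, based on rationalizability. Section 5 compares it with ours.

## 2 Model

The model is that of BMV. It consists of a base game, an information structure and a solution concept. We write $\|\cdot\|$ for the $\ell^1$ norm and $\|\cdot\|_2$ for the Euclidean norm.

### 2.1 Setting and Base Game

There are $n\ge2$ players and a finite set $\Theta$ of at least two states, with a full-support prior $\mu$. A *base game* $\mathcal G$ specifies finite action sets $A_i$ and payoffs $u_i:A\times\Theta\to[0,1]$. Another payoff bound would change only constants.

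### 2.2 Information Structures

Let $T_i$ be the compact metrizable space of player $i$'s belief hierarchies, with the product topology, and let $\Omega=\Theta\times\prod_iT_i$. Write $\tau_i^m$ for the first $m$ orders of $\tau_i$, with $\tau_i^0$ constant.

Each $\tau_i$ determines continuously a belief $\tau_i^*$ on $\Theta\times T_{-i}$. We may identify $\tau_i^m$ with the law of $(\theta,\tau_{-i}^{m-1})$ under $\tau_i^*$ (Mertens and Zamir, 1985). For bounded Borel $f$ on $\Omega$, put
$$E_if(\tau_i)=\int f(\theta,\tau_i,\tau_{-i})\,d\tau_i^*.$$
This function is continuous if $f$ is.

**Definition 1.** An *information structure* is a Borel probability $P$ on $\Omega$, with marginal $\mu$ on $\Theta$, under which each $E_i$ is a version of conditional expectation given $\tau_i$.

The last condition says that $\int f\,dP=\int E_if\,dP$ for all continuous $f$. So the set $\mathcal P$ of information structures is compact and metrizable in the *weak topology*, the coarsest one that makes these integrals continuous.

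A *general* information structure has arbitrary standard Borel signals in place of hierarchies. There $E_i$ denotes expectation given $i$'s signal. It induces an element of $\mathcal P$ if its marginal on $\Theta$ is $\mu$.

### 2.3 Solution Concept

A *decision rule* is a Borel map $\sigma:\Omega\to\Delta(A)$. Its *outcome* is the induced law of $(a,\theta)$. It is *belief-invariant* if its marginal on each $A_i$ is almost surely a function $\sigma_i$ of $\tau_i$ alone. Define
$$g_i^\sigma(a_i,a_i')=\sum_{a_{-i}}\sigma(a_i,a_{-i}\mid\omega)\,[u_i(a_i',a_{-i},\theta)-u_i(a_i,a_{-i},\theta)],$$
and define the *regret* of a type by $r_i^\sigma=\max_{a_i,a_i'}E_i\,g_i^\sigma(a_i,a_i')$. Regret is nonnegative and convex in $\sigma$, and
$$|r_i^\sigma-r_i^{\sigma'}|\le E_i\|\sigma-\sigma'\|.\tag{1}$$

**Definition 2.** An *$\varepsilon$-BIBCE* is a belief-invariant rule with $r_i^\sigma\le\varepsilon$ almost surely for every $i$. A *BIBCE* is a $0$-BIBCE.

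This is the interim notion in BMV's Definitions 3–5. We read their strict inequality as a weak one, as is necessary at $\varepsilon=0$.

The same definitions apply to general structures. An $\varepsilon$-BIBCE of the induced structure, composed with the hierarchy map, is an $\varepsilon$-BIBCE of the general one. A BIBCE of the general structure, averaged given $(\theta,\tau)$, is a BIBCE of the induced one. Both operations preserve outcomes. Both facts hold because a player's signal is independent of $(\theta,\tau_{-i})$ given $\tau_i$ (see Liu, 2015). We may therefore describe examples by signals.

## 3 Main Result

### 3.1 Continuity of Equilibrium Outcomes

Let $\mathcal O^\varepsilon(\mathcal G,P)$ be the set of $\varepsilon$-BIBCE outcomes, and let $\mathcal O_\varepsilon(\mathcal G,P)$ be its open Euclidean $\varepsilon$-neighborhood.

**Definition 3.** The *strategic distance* is
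$$d^*(P,P'|\mathcal G)=\inf\{\varepsilon>0:\ \mathcal O^0(\mathcal G,P)\subseteq\mathcal O_\varepsilon(\mathcal G,P'),\ \ \mathcal O^0(\mathcal G,P')\subseteq\mathcal O_\varepsilon(\mathcal G,P)\}.$$
The *strategic topology* is the coarsest topology on $\mathcal P$ in which all sets $\{P':d^*(P,P'|\mathcal G)<\varepsilon\}$ are open.

### 3.2 Main Result

**Theorem 1.** *The strategic topology is the weak topology. Moreover, for every $\mathcal G$ and $\varepsilon>0$, the map $P\mapsto\mathcal O^\varepsilon(\mathcal G,P)$ is continuous from the weak topology to the Hausdorff metric.*

We first outline the proof and say which parts are inherited. Approximating an equilibrium by a continuous rule gives small *average* regret under nearby priors, as in the ex ante literature. Following Monderer and Samet (1989), we then fix behavior on one set of types and solve for equilibrium on the rest.

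The new step is to choose that set at random, so that regret becomes small at *every* type. The ex ante accounting is in the spirit of Kajii and Morris (1997). The random cutoff resembles the random radii of Linial and Saks (1993). The converse uses the iterated scoring rules of Dekel, Fudenberg and Morris (2006), as BMV do.

We use four lemmas, proved in the Appendix.

**Lemma 1.** *Let $\sigma$ be belief-invariant on a general structure, and let $K_i$ be Borel sets of signals. There is a belief-invariant $\sigma'$ such that, almost surely:*

1. *$\sigma'=\sigma$ when every player's signal lies in her set $K_i$;*
2. *$\sigma_i'=\sigma_i$ on $K_i$;*
3. *$r_i^{\sigma'}=0$ outside $K_i$.*

With every $K_i$ empty, this gives existence of BIBCE, which also follows from Stinchcombe (2011).

**Lemma 2.** *For $x\in\Delta(A)$ with marginals $x_i$, and $y_i\in\Delta(A_i)$, there is $R(x,y)\in\Delta(A)$, Borel in $(x,y)$, with marginals $y_i$ and $\|R(x,y)-x\|\le\sum_i\|x_i-y_i\|$.*

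**Lemma 3.** *The correspondence $(\varepsilon,P)\mapsto\mathcal O^\varepsilon(\mathcal G,P)$ has closed graph for the weak topology.*

**Lemma 4.** *If $P\ne P'$, then $\mathcal O^0(\mathcal G,P)\cap\mathcal O^0(\mathcal G,P')=\emptyset$ for some $\mathcal G$.*

The next proposition is the key step.

**Proposition 1.** *Let $\sigma$ be belief-invariant under $P$, let $\varepsilon\ge0$, and let $N\ge1$ be an integer. If*
$$\sum_i\int(r_i^\sigma-\varepsilon)^+dP\le2^{-N},$$
*then there is an $(\varepsilon+8n/N)$-BIBCE $\sigma'$ with $\int\|\sigma'-\sigma\|\,dP\le4/N$.*

*Proof.* Put $e_i=(r_i^\sigma-\varepsilon)^+$. The system
$$f_i=e_i+\frac1{2n}E_iF,\qquad F=\sum_jf_j(\tau_j),$$
is a contraction in the supremum norm, so it has a bounded nonnegative Borel solution. Integrating and summing gives $\int F\,dP\le2^{1-N}$.

For $s\in(0,1]$, let $\sigma^s$ be the rule given by Lemma 1 with $K_i=\{f_i\le s\}$. It differs from $\sigma$ only where $F>s$, so $\|\sigma^s-\sigma\|\le2F/s$. Types with $f_i>s$ have no regret under $\sigma^s$. For types with $f_i\le s$, (1) gives
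$$r_i^{\sigma^s}\le\varepsilon+e_i+\frac{2E_iF}{s}=\varepsilon+e_i+\frac{4n(f_i-e_i)}s\le\varepsilon+\frac{4nf_i}s.$$

Let $\sigma'$ be the average of $\sigma^s$ over $s=1,\frac12,\dots,2^{1-N}$. It is belief-invariant. The sum of $f_i/s$ over those $s$ with $s\ge f_i$ is at most $2$. Convexity therefore gives $r_i^{\sigma'}\le\varepsilon+8n/N$ almost surely. Finally,
$$\int\|\sigma'-\sigma\|\,dP\le\frac1N\sum_{k=0}^{N-1}2\cdot2^{1-N}2^k\le\frac4N.\qquad\square$$

We first show that the weak topology is fine enough.

**Proposition 2.** *For $\varepsilon>0$, the map $\mathcal O^\varepsilon(\mathcal G,\cdot)$ is weakly continuous, and each set $\{P':d^*(P,P'|\mathcal G)<\varepsilon\}$ is weakly open.*

*Proof.* By Lemma 3, continuity requires only lower hemicontinuity. Fix an $\varepsilon$-BIBCE $\sigma$ of $P$ and an integer $N$. Approximate $\sigma$ and the $\sigma_i$ in $L^1(P)$ by continuous maps $x:\Omega\to\Delta(A)$ and $y_i:T_i\to\Delta(A_i)$. Put $D=\sum_i\|x_i-y_i\|$. By (1), sufficiently good approximations have the following properties at $P'=P$:

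- $\sum_i\int(r_i^x+E_iD-\varepsilon)^+dP'<2^{-N}$;
- $\int D\,dP'<1/N$;
- the outcome of $x$ under $P'$ is at $\ell^1$ distance less than $1/N$ from the outcome of $\sigma$ under $P$.

All integrands are continuous, so these properties hold for every $P'$ in a weak neighborhood of $P$.

The rule $R(x,y)$ is belief-invariant under every prior, and its regret is at most $r_i^x+E_iD$. Proposition 1 gives an $(\varepsilon+8n/N)$-BIBCE of $P'$ whose outcome is within $6/N$ of that of $\sigma$. Mix it with a BIBCE of $P'$, giving the latter weight $8n/(N\varepsilon+8n)$. The result is an $\varepsilon$-BIBCE. Since $N$ is arbitrary, lower hemicontinuity follows.

Now suppose $d^*(P,P'|\mathcal G)<\varepsilon$. Both inclusions in Definition 3 hold at some $\varepsilon'\in(0,\varepsilon)$. The first survives small changes in $P'$, because $\mathcal O^0(\mathcal G,P)$ is compact and $\mathcal O^{\varepsilon'}(\mathcal G,\cdot)$ is continuous. The second survives by Lemma 3, because $\mathcal O_{\varepsilon'}(\mathcal G,P)$ is open. $\square$

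We next show that no coarser topology will do.

**Proposition 3.** *Every weakly open set is strategically open.*

*Proof.* Let $P\ne P'$ and take $\mathcal G$ from Lemma 4. By Lemma 3, $\mathcal O_\varepsilon(\mathcal G,P)$ and $\mathcal O_\varepsilon(\mathcal G,P')$ are disjoint for small $\varepsilon$. No structure is at strategic distance less than $\varepsilon$ from both $P$ and $P'$, since its nonempty set of BIBCE outcomes would lie in both sets.

The strategic topology is thus Hausdorff. By Proposition 2, the identity from the weak to the strategic topology is a continuous bijection from a compact space. It is therefore a homeomorphism. $\square$

Propositions 2 and 3 prove Theorem 1.

### 3.3 The Approximate Common Knowledge Topology

Fix a metric for $\Omega$. Let $U_\varepsilon(P)$ be the union of the open $\varepsilon$-balls of positive $P$-probability. BMV define $d^{ACK}(P,P')$ as the infimum of those $\varepsilon$ for which both priors give probability at least $1-\varepsilon$ to common $(1-\varepsilon)$-belief in $U_\varepsilon(P)\cap U_\varepsilon(P')$.

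Our examples use *paths*, which are versions of Rubinstein's email structure. Nature draws an *edge* $k\ge0$, which joins the *nodes* $k$ and $k+1$. Player 1 observes the even endpoint and player 2 the odd one. Any further players observe what player 1 does. All edges $k\ge1$ carry the same state distribution $\bar\mu$. By induction, nodes $v\ge j+1$ have the same first $j$ orders of beliefs as under common knowledge of $\bar\mu$.

**Proposition 4.** *(a) There are $P,P'$ with $d^{ACK}(P,P')=0$ and $d^*(P,P'|\mathcal G)>0$ for some $\mathcal G$.*

*(b) There is a sequence $P^m$ converging strategically to $P$ with $\inf_m d^{ACK}(P,P^m)>0$.*

*Proof.* (a) Reveal the state publicly with probability $1/3$ under $P$ and $2/3$ under $P'$, and otherwise reveal nothing. The priors have the same support, which is common knowledge, so $d^{ACK}=0$. They are distinct, so Lemmas 3 and 4 give the game.

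(b) Let $P$ reveal nothing. For large $m$, let $P^m$ be the path with $k$ uniform on $\{0,\dots,m\}$, state $\theta_0$ on edge $0$, and $\bar\mu=((m+1)\mu-\delta_{\theta_0})/m$. Then $P^m\to P$ weakly, hence strategically.

Choose $\varepsilon<1/2$ so small that player 1 is nowhere certain of $\theta_0$ on $U_\varepsilon(P)$. Node $0$ is certain of $\theta_0$, and each node $v\ge1$ gives probability at least $1/2$ to node $v-1$. By induction, no node has common $(1-\varepsilon)$-belief in $U_\varepsilon(P)$. So $d^{ACK}(P,P^m)\ge\varepsilon$. $\square$

## 4 Finite Orders of Beliefs

Say that $P$ and $P'$ *agree to order $m$* if $(\theta,\tau^m)$ has the same law under both.

**Theorem 2.** *(a) Let $P$ and $P'$ agree to order $m\ge1$, and put*
$$\eta=48\,n^{3/2}\sqrt{\frac{1+\ln|A|}{m}}.$$
*For every $\varepsilon\ge0$, each $\varepsilon$-BIBCE outcome of $P$ is within $\eta$ of an $(\varepsilon+\eta)$-BIBCE outcome of $P'$. In particular, $d^*(P,P'|\mathcal G)\le\eta$.*

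*(b) For every $n$, $\Theta$ and $\mu$, there are a game $\mathcal G$ with at most four actions per player and a constant $c>0$ such that, for every $m$, some $P$ and $P'$ agree to order $m$ and satisfy $d^*(P,P'|\mathcal G)\ge c/\sqrt m$.*

The dependence on $m$ is therefore optimal. We do not know whether the dependence on $n$ and $|A|$ is.

### 4.1 The Upper Bound

We reveal orders of belief one player at a time and average the conditional expectations of an equilibrium. The errors are sums of martingale differences, controlled by the following lemma, which is proved in the Appendix. Put $B=8(1+\ln|A|)$.

**Lemma 5.** *Let $X$ be the sum, over a fixed finite set of dates, of the increments of a $\Delta(A)$-valued martingale. Then $E(\|X\|-NB)^+\le2^{1-N}B$ for every integer $N\ge0$.*

*Proof of Theorem 2(a).* Let $\sigma$ be an $\varepsilon$-BIBCE of $P$, and put $J=\lfloor m/n\rfloor$. If $J<4n^2B$, then $\eta>2$ and any BIBCE of $P'$ will do. So assume $J\ge4n^2B$. Then $12n\sqrt{B/J}\le\eta$.

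At each date $k=1,\dots,nJ$, reveal $\tau_i^k$ for the player $i\equiv k\pmod n$. Let $\mathcal F_k$ be generated by $\theta$ and everything revealed through date $k$. Put $\sigma^k=E_P[\sigma\mid\mathcal F_k]$.

Fix $k\equiv i$. The other hierarchies have been revealed to order at most $k-1$. Hence $E_if$ is a function of $\tau_i^k$ for every bounded $\mathcal F_k$-measurable $f$. That is, $\mathcal F_k$ and $\tau_i$ are independent given $\tau_i^k$. It follows that the $A_i$-marginal of $\sigma^k$ is $E_P[\sigma_i\mid\tau_i^k]$. Since $g_i^\sigma$ is linear in $\sigma$, with coefficients depending only on $\theta$, it also follows that
$$E_i\,g_i^{\sigma^k}=E_P[g_i^{\sigma^k}\mid\tau_i^k]=E_P[g_i^\sigma\mid\tau_i^k]\le\varepsilon.$$

Let $x^i$ be the average of $\sigma^k$ over the $J$ dates $k\equiv i$. Almost surely under $P$, its $A_i$-marginal is a function $y_i$ of $\tau_i^m$, and $r_i^{x^i}\le\varepsilon$. These statements involve only $(\theta,\tau^m)$, so they also hold almost surely under $P'$. For the same reason, $x^1$ has the same outcome under $P'$ as under $P$, namely the outcome of $\sigma$.

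Put $D=\sum_j\|x^j-x^1\|$, which has the same law under both priors. Each $J(x^j-x^1)$ is a sum of increments of $(\sigma^k)$. Lemma 5 gives, for every integer $N\ge0$,
$$\int(D-nNB/J)^+dP'\le2^{1-N}nB/J.\tag{2}$$

The rule $\hat\sigma=R(x^1,y)$ is belief-invariant. Under $P'$ it satisfies $\|\hat\sigma-x^1\|\le D$, and hence $\|\hat\sigma-x^i\|\le2D$. By (1), $r_i^{\hat\sigma}\le\varepsilon+2E_iD$. Jensen's inequality and (2) now yield
$$\sum_i\int\big(r_i^{\hat\sigma}-\varepsilon-2nNB/J\big)^+dP'\le\frac{4n^2B}J\,2^{-N}\le2^{-N}.$$

Apply Proposition 1 with $N=\lceil\sqrt{J/B}\,\rceil$. The resulting rule has regret at most
$$\varepsilon+\frac{2nNB}J+\frac{8n}N\le\varepsilon+12n\sqrt{B/J}\le\varepsilon+\eta.$$
Its outcome is within $4/N+\int D\,dP'\le4/N+2nB/J\le\eta$ of that of $\sigma$. $\square$

### 4.2 The Lower Bound

The construction has two parts. On a slowly thinning path, all types accept a zero-sum bet despite a small fee. Under common knowledge they refuse it, as in Milgrom and Stokey (1982). Distant nodes cannot tell the two situations apart within $m$ orders, as in the locality arguments of Linial (1992). A binary tree then spreads a rare refusal to a fixed fraction of types.

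*Proof of Theorem 2(b).* It suffices to treat $m\ge4$.

**The game.** Name two states $0$ and $1$, and let payoffs in other states be as in state $1$. Players other than 1 and 2 have one action and share player 1's signal. Players 1 and 2 can *exit*, *wait*, or *bet* $+1$ or $-1$. Exit pays $0$. Every other action pays the sum of two terms.

- The *own term* is $\theta-1$ for waiting, $9(\zeta_i-\theta)$ for betting $+1$, and $\zeta_i-\theta$ for betting $-1$. Here $\zeta_1=3/4$ and $\zeta_2=1/2$.
- The *interaction term* is $-3$ if the opponent exits. If both bet and $\theta=0$, it is $a_1a_2$ for player 1 and $-a_1a_2$ for player 2. Otherwise it is $0$.

Payoffs lie in $[-8,8]$. Normalizing them to $[0,1]$ divides regrets by $16$, which affects only $c$.

**The structures.** Put $\gamma=m^{-1/2}$, $\phi=\gamma/50$ and $h_0=\lceil2\sqrt m\,\rceil+2$. Take the path on which edge $k$ has probability $\gamma(1-\gamma)^k$. On edge $0$ the state is $0$. On the other edges it is $1$ with probability $\frac12+\phi$, and $0$ otherwise. In the *cut path*, both endpoints of each edge $k>m$ are replaced by the signal $\infty$, which we also call a node.

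The structure $Q$ draws a level $h$ uniformly from $\{0,\dots,2h_0\}$. At level $0$ it draws from the path. At level $h\ge1$ the state is $1$, and nature draws a *list* of $2^h$ independent copies of player 1's node. One player sees the whole list: player 1 if $h$ is even, and player 2 if $h$ is odd. The other sees its left or right half, each with probability $1/2$, without being told which. A list of length one is the same signal as the corresponding node of player 1.

Define $Q'$ in the same way from the cut path. In both structures, each node of player 1 gives probability $1/2$ to level $0$. Each longer list gives probability at least $1/4$ to the opponent seeing its left half, and likewise for its right half.

To obtain $P$ and $P'$, use $Q$ and $Q'$ with probability $\alpha=\frac12\min_\theta\mu(\theta)$. With the remaining probability, announce a state publicly, drawn so that the overall marginal is $\mu$.

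**Agreement to order $m$.** For a node $v$, put $c_j(v)=\min\{v,j+1\}$, and apply $c_j$ to lists entry by entry. For $j\le m$, the joint law of $\theta$ and the $c_j$-values of the signals is the same in $Q$ and $Q'$. This is because cut edges have both endpoints at least $m+1$.

For $j<m$, consider that law conditional on one player's signal $s$. It depends only on $c_{j+1}(s)$, and in the same way in both structures. There are three cases.

- At level $0$, a node $v\le j+1$ lies only on uncut edges.
- At level $0$, a node $v\ge j+2$ faces the state distribution of the edges $k\ge1$, and its neighbors have $c_j=j+1$.
- At higher levels, the opponent sees either half of $s$, or $s$ joined to an independent list.

By induction, for $j\le m$, the first $j$ orders of beliefs are the same function of $c_j(s)$ in both structures. Hence $P$ and $P'$ agree to order $m$.

**Under $P$ there is a BIBCE in which nobody exits.** Let nodes $0$ and $1$ bet $+1$. For $k\ge1$, let node $k+1$ make the bet that wins against node $k$. Let lists of length at least two wait. After an announcement, let both players bet $+1$ in state $0$ and wait otherwise.

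Waiting is optimal for a player who knows $\theta=1$. Nodes $0$ and $1$, and players told that $\theta=0$, have $\zeta_i-E_i\theta\ge1/4$. For them, $+1$ pays at least $9/4-1>0$, and its own term exceeds that of $-1$ by at least $2$. So $+1$ is optimal.

For a node $v\ge2$, divide payoffs by the probability it gives to level $0$. The expected own term of a bet is then $-\phi$ or $-9\phi$. The prescribed bet wins on edge $v-1$ and loses on edge $v$, so its interaction term is
$$\Big(\frac12-\phi\Big)\frac{\gamma}{2-\gamma}>9\phi.$$
Its payoff is positive, and no other action has a positive payoff.

**Under $P'$ there is frequent exit.** Take an $\varepsilon$-BIBCE, and let $p(s)$ be the probability that signal $s$ is told not to exit. Adding the three constraints against deviating to exit shows that each signal's expected payoff is at least $-3\varepsilon$.

Let $W_i$ be player $i$'s expected interaction term given level $0$ and $k>m$, counting exit as $0$. Then $W_1+W_2\le0$. By belief invariance, a recommendation is independent of $\theta$ given the signal. At $\infty$, every action other than exit has expected own term at most $-\phi/2$ for player 1, and at most $0$ for player 2. Interaction terms at higher levels are nonpositive. Writing $p(\infty)$ for player 1's probability, we get
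$$-3\varepsilon\le-\tfrac12\phi\,p(\infty)+\tfrac12W_1,\qquad-3\varepsilon\le W_2.$$
Thus $p(\infty)\le9\varepsilon/\phi=450\,\varepsilon\sqrt m$.

Let $s$ be a list with a half $s'$. The payoff of $s$ is never positive, and it is at most $-3$ when $s$ stays and the opponent exits. Given that the opponent sees $s'$, belief invariance makes this event have probability at least $p(s)-p(s')$. Hence $\frac34(p(s)-p(s'))\le3\varepsilon$, that is, $p(s)\le p(s')+4\varepsilon$.

Since $2h_0\le7\sqrt m$, every list containing $\infty$ has $p(s)\le478\,\varepsilon\sqrt m$. This is at most $1/2$ if $\varepsilon\le1/(1000\sqrt m)$.

Each entry of a list is $\infty$ with probability $(1-\gamma)^{m+1}\ge4^{-\sqrt m-1}\ge2^{-h_0}$. So a list of level $h\ge h_0$ contains $\infty$ with probability at least $1-1/e>1/2$. These levels have total probability above $1/2$ in $Q'$. Therefore, for $\varepsilon\le1/(1000\sqrt m)$, every $\varepsilon$-BIBCE of $P'$ has exit with probability at least $\alpha/8$. This proves (b). $\square$

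## 5 An Alternative Formulation: Conditional Obedience

Definition 2 weights the loss from a recommendation by its probability. Call a belief-invariant rule a *conditional $\varepsilon$-BIBCE* if, almost surely,
$$E_i\,g_i^\sigma(a_i,a_i')\le\varepsilon\,\sigma_i(a_i\mid\tau_i)\quad\text{for all }i,a_i,a_i'.$$
Exact equilibria are unchanged. Define $d^c$ as $d^*$ with this notion. Say that $P^k\to P$ *conditionally* if $d^c(P,P^k|\mathcal G)\to0$ for every $\mathcal G$.

A *device* for $P$ is a belief-invariant rule $\lambda$ with finite message sets $L_i$, from which we discard messages of probability zero. A player's *posterior* is her belief about $(\theta,\ell_{-i})$ given $(\tau_i,\ell_i)$. Let $S_i(\ell_i)$ be the closed convex hull of the support of her posterior given the message $\ell_i$.

**Definition 4.** The structure $P'$ *$\eta$-reproduces* $(P,\lambda)$ if it has a device with message sets $L_i\cup\{\dagger\}$ such that, in the $\ell^1$ norm:

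1. the two laws of $(\theta,\ell)$ are within $\eta$;
2. almost surely, a player who receives $\ell_i\ne\dagger$ has a posterior within $\eta$ of $S_i(\ell_i)$.

The event that nobody receives $\dagger$ then has probability at least $1-\eta$. On that event, it is common $(1-\eta)$-belief that posteriors are close to those allowed by $(P,\lambda)$.

**Theorem 3.** *The following are equivalent.*

*(a) $P^k\to P$ in the coarsest topology in which all $d^c$-balls are open.*

*(b) $P^k\to P$ conditionally.*

*(c) For every device $\lambda$ for $P$ and every $\eta>0$, $P^k$ $\eta$-reproduces $(P,\lambda)$ for all large $k$.*

*These conditions imply weak convergence.*

*Proof.* Clearly (a) implies (b).

*(b) implies (c).* Fix $\lambda$ and a small $\delta>0$. Take a finite grid of beliefs about $(\theta,\ell_{-i})$, with $\dagger$ allowed, that is $\delta$-dense in the Euclidean norm. Player $i$ chooses a message $\ell_i$ and a grid point $b_i$. The pair is available if $\ell_i=\dagger$, or if $b_i$ is within $\delta$ of $S_i(\ell_i)$. Her payoff is $1-\frac12\|b_i-e\|_2^2$, where $e$ is the point mass at the realized $(\theta,\ell_{-i})$.

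Under $P$, it is a BIBCE to follow $\lambda$ and report a grid point nearest to one's posterior. By (b), $P^k$ has conditional $\varepsilon_k$-BIBCE whose outcomes converge to this outcome, with $\varepsilon_k\to0$. Their message components satisfy condition 1 for large $k$.

Every grid point is available with $\dagger$. So the posterior $\beta$ given $(\tau_i,\ell_i,b_i)$ satisfies $\|\beta-b_i\|_2^2\le\delta^2+2\varepsilon_k$. For large $k$ and $\ell_i\neq\dagger$, it is therefore within $3\delta$ of $S_i(\ell_i)$. Averaging over $b_i$ preserves this by convexity. Taking $\delta$ small gives condition 2.

*(c) implies (a).* We first show a transfer property. Suppose $\sigma$ is a conditional $\varepsilon$-BIBCE of $P$ and $P'$ $\eta$-reproduces $(P,\sigma)$. Then $P'$ has a conditional $(\varepsilon+2\eta)$-BIBCE with outcome within $2\eta$ of that of $\sigma$.

To see this, apply Lemma 1 to the structure with signals $(\tau_i,\ell_i)$. Hold a player with $\ell_i\ne\dagger$ to the action $\ell_i$. She gives probability at most $\eta/2$ to anyone receiving $\dagger$. Her belief about $(\theta,a_{-i})$ is thus within $2\eta$ of $S_i(\ell_i)$, and $\ell_i$ is $\varepsilon$-optimal at every point of that set. Players who receive $\dagger$ have no regret. Averaging over messages preserves belief invariance and conditional obedience. The outcome bound follows from condition 1.

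Now assume (c). By the transfer property and Lemma 3, any weak limit point $P'$ of the sequence has $\mathcal O^0(\mathcal G,P)\subseteq\mathcal O^0(\mathcal G,P')$ for all $\mathcal G$. Lemma 4 gives $P'=P$, so $P^k\to P$ weakly.

Finally, suppose $d^c(\hat P,P|\mathcal G)<\varepsilon$, with both inclusions holding at some $\varepsilon'<\varepsilon$. Finitely many $\varepsilon'$-balls around conditional $\varepsilon'$-BIBCE outcomes of $P$ cover the compact set $\mathcal O^0(\mathcal G,\hat P)$. Transfer these rules to $P^k$, with $2\eta<\varepsilon-\varepsilon'$. The other inclusion persists by Lemma 3. So $d^c(\hat P,P^k|\mathcal G)<\varepsilon$ for large $k$. $\square$

This criterion refers to no payoffs, but it ranges over devices and so is less explicit than Theorem 1. The next two results, proved in the Appendix, show when it simplifies.

**Proposition 5.** *(a) Let $P$ have finite support, with type sets $T_i^0$. Then $P^k\to P$ conditionally if and only if $P^k\to P$ weakly and the following holds. For each $\varepsilon>0$ and all large $k$, there are Borel sets $C_i$ within $\varepsilon$ of $T_i^0$ such that the event $C=\{\tau_i\in C_i\text{ for all }i\}$ satisfies $P^k(C)\ge1-\varepsilon$, and $E_i1_C\ge1-\varepsilon$ holds $P^k$-almost surely on $C_i$.*

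*(b) For $P$ in a residual subset of $\mathcal P$, weak convergence to $P$ implies conditional convergence.*

**Proposition 6.** *There are countable structures $P^m$ and $P$ such that $P^m\to P$ weakly and $d^{ACK}(P,P^m)\to0$, but $P^m\not\to P$ conditionally. The sequence even converges weakly when hierarchies carry the interim strategic topology of Dekel, Fudenberg and Morris (2006).*

## 6 Information Design

Fix $\varepsilon>0$ and let a designer evaluate the set $\mathcal O^\varepsilon(\mathcal G,P)$ by a Hausdorff-continuous function $V$. Her expected payoff at the worst outcome is one example.

**Corollary 1.** *The designer's maximum is attained on every nonempty weakly closed subset of $\mathcal P$, including $\mathcal P$ itself.*

*Proof.* Her objective is continuous by Theorem 1, and the set is compact. $\square$

With exact equilibrium and adversarial selection, by contrast, the maximum typically fails to exist, as BMV note.

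## 7 Appendix

### 7.1 Proof of Lemma 1

Take increasing finite partitions of the signal spaces that generate the Borel sets and have each $K_i$ as a union of cells. For each partition profile, consider the following finite game. Nature draws the state, the signals and a recommendation from $\sigma$. A player with signal in $K_i$ must obey. Any other player sees only her cell and chooses freely.

A Nash equilibrium defines a belief-invariant rule $\sigma'$ that satisfies conditions 1 and 2. For this rule, the integral of $g_i^{\sigma'}(a_i,a_i')$ over each cell outside $K_i$ is nonpositive.

The rules with these properties form a nonempty, closed, bounded, convex subset of $L^2$, which is weakly compact. These sets decrease as the partitions are refined, so they have a common element. For that element, martingale convergence gives $E_i\,g_i^{\sigma'}\le0$ almost surely outside $K_i$. $\square$

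### 7.2 Proof of Lemma 2

Draw $a$ from $x$. For each $i$, keep $a_i$ with probability $\min\{1,y_i(a_i)/x_i(a_i)\}$. Otherwise redraw it with probabilities proportional to $(y_i-x_i)^+$. The new marginal is $y_i$, and coordinate $i$ changes with probability $\frac12\|x_i-y_i\|$. A union bound gives the result. $\square$

### 7.3 Proof of Lemma 3

Identify a rule and a prior with the joint law $\Gamma$ of $(\omega,a)$. Belief invariance says that
$$\int1_{a_i}\,(f-E_if)\,d\Gamma=0$$
for all $i$, $a_i$ and continuous $f$ on $\Omega$. The bound on regret says that
$$\int\psi(\tau_i)\,1_{a_i}\,[u_i(a_i',a_{-i},\theta)-u_i(a,\theta)]\,d\Gamma\le\varepsilon\int\psi\,d\Gamma$$
for all $i,a_i,a_i'$ and continuous $\psi\ge0$. Both conditions are closed in $(\varepsilon,\Gamma)$, and $\Delta(\Omega\times A)$ is compact. $\square$

### 7.4 Proof of Lemma 4

Call $f\in C(T_i)$ *elicitable* if, for each $\eta>0$, there are a game and a function $\psi$ with $|f(\tau_i)-\psi(a_i)|\le\eta$ almost surely in every BIBCE of every $P$. When games are played side by side and payoffs are added, each component of a BIBCE is a BIBCE of its own game. So the elicitable functions form a closed algebra containing the constants.

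Suppose that all continuous functions of $\tau_j^{m-1}$ are elicitable, for every $j$. Let $f=1_{\theta=\theta_0}\prod_{j\ne i}f_j(\tau_j^{m-1})$, with each $f_j$ continuous. Playing suitable games side by side gives a function $\psi(\theta,a_{-i})$ within $\eta$ of $f$.

Let player $i$ also forecast $\psi$ on an $\eta$-dense grid, with quadratic loss. This does not affect incentives in the component games, since $\psi$ does not depend on her actions. Her forecast is within $\eta$ of $E[\psi\mid\tau_i,a_i]$. It is therefore within $2\eta$ of $E[f\mid\tau_i,a_i]$, which equals $E_if$ by belief invariance.

So $E_if$ is elicitable. These functions separate the values of $\tau_i^m$. By Stone–Weierstrass and induction, all of $C(T_i)$ is elicitable.

If $P\ne P'$, some continuous product $1_{\theta=\theta_0}\prod_if_i(\tau_i)$ has different integrals under the two priors. Eliciting its factors accurately enough gives the required game. $\square$

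### 7.5 Proof of Lemma 5

We use the inequality of Burkholder (1984). For $1<q\le2$, the transform of a real martingale by a predictable sequence in $[-1,1]$ has $L^q$ norm at most $1/(q-1)$ times that of the martingale.

Put $\kappa=1+\ln|A|$ and $q=1+1/\kappa$. Let $X_k$ be the partial sums of $X$. Applying the inequality to each coordinate gives $E\|X\|_q^q\le\kappa^q$. Also $\|x\|\le|A|^{1-1/q}\|x\|_q\le e\|x\|_q$. Thus $E\|X\|\le e\kappa$. The same argument bounds the expectation of $\|X-X_l\|$ conditional on any event known at date $l$.

We finish with the stopping argument of John and Nirenberg (1961). By Doob's inequality, $\max_{k\ge l}\|X_k-X_l\|$ exceeds $2e\kappa$ with conditional probability at most $1/2$. Increments have norm at most $2$, and $2e\kappa+2\le B$. So, once $\|X_k\|$ first exceeds $jB$, it goes on to exceed $(j+1)B$ with probability at most $1/2$.

Hence $\Pr(\|X\|>jB)\le2^{-j}$. Summing over $j\ge N$ proves the lemma. $\square$

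### 7.6 Proof of Proposition 5

(a) Suppose the stated conditions hold. Let $\pi_i(\tau_i)$ be the nearest point of $T_i^0$ for $\tau_i\in C_i$, and let it be $\dagger$ otherwise. As $\varepsilon\to0$ and $k\to\infty$, the law of $(\theta,\pi)$ tends to $P$. By continuity of beliefs, the belief of almost every $\tau_i\in C_i$ about $(\theta,\pi_{-i})$ tends uniformly to $\pi_i(\tau_i)^*$.

Given a device $\lambda$, extend it off the support of $P$ by independent draws from its marginals, sending $\dagger$ to $\dagger$. Apply it to $(\theta,\pi)$. This gives a device for $P^k$. A player's posterior is the image of her belief about $(\theta,\pi_{-i})$ under a kernel that depends only on $(\pi_i,\ell_i)$. It is therefore close to the corresponding posterior under $P$, and Theorem 3(c) holds.

Conversely, conditional convergence implies weak convergence. Reproduce the device that tells each player her own type, with errors $\eta_k\to0$. For this device, $S_i(t_i)=\{t_i^*\}$. Let $C_i$ be the set of types that receive a message other than $\dagger$ with positive probability.

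Messages do not change beliefs about $(\theta,\tau_{-i})$. So $E_i1_C\ge1-\eta_k$ almost surely on $C_i$, and $P^k(C)\ge1-\eta_k$. For the same reason, if the $(j-1)$th-order beliefs of types receiving each message $t_i$ tend uniformly to those of $t_i$, outside null sets, then so do their $j$th-order beliefs. By induction, after removing null sets, $C_i$ is within $\varepsilon$ of $T_i^0$ for large $k$.

(b) The proof of Lemma 3 shows that conditional $\varepsilon$-BIBCE outcomes have closed graph. An upper hemicontinuous correspondence between compact metric spaces, with nonempty compact values, is continuous on a residual set (Fort, 1951). Intersect these sets over rational $\varepsilon>0$ and games with rational payoffs.

Given any $\mathcal G$, choose a rational game $\mathcal G'$ with payoffs within $\varepsilon/2$ of it. A BIBCE of $\mathcal G$ is a conditional $\varepsilon$-BIBCE of $\mathcal G'$. A conditional $\varepsilon$-BIBCE of $\mathcal G'$ is a conditional $2\varepsilon$-BIBCE of $\mathcal G$. This gives one inclusion in the definition of $d^c$, and Lemma 3 gives the other. $\square$

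### 7.7 Proof of Proposition 6

Use the game of Section 4.2 with $\zeta_1=\zeta_2=1/2$. Let $P$ come from the uncut path with $\gamma=1/2$ and $\phi=1/100$, without lists, completed by announcements as before. The argument given there shows that $P$ has a BIBCE without exit.

In $P^m$, give edges $k\le m$ weight $2^{-k}$ and edge $m+1$ weight $m2^{-m}$. Delete the other edges, normalize, and complete in the same way. For $j\le m$, the first $j$ orders of beliefs are the same function of $c_j(v)$ in both structures. So $P^m\to P$ weakly, and the supports converge in the Hausdorff metric. The latter gives $d^{ACK}(P,P^m)\to0$.

Take a conditional $\varepsilon$-BIBCE of $P^m$, with $\varepsilon\le\phi/2$ and $m\ge200$. Let $p$ and $p'$ be the probabilities that nodes $m+1$ and $m+2$ stay. Let $W$ and $W'$ be their expected interaction terms on edge $m+1$, so that $W+W'\le0$. Their expected own terms from staying are at most $-\phi$. Obedience gives
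$$-\varepsilon p'\le-\phi p'+W',\qquad-\varepsilon p\le-\phi p+\frac m{m+1}W+\frac p{m+1}.$$
The first inequality implies $W'\ge0$, hence $W\le0$. The second then forces $p=0$.

If node $v+1$ exits and $2\le v\le m$, then staying pays node $v$ at most $\frac23-\frac13\cdot3<-\varepsilon$. So every node from $2$ to $m+1$ exits. The probability of exit is bounded away from zero, and conditional convergence fails.

For the last claim, recall that hierarchies converge in the interim strategic topology if, for each game and action, the least $\varepsilon$ making that action $\varepsilon$-interim correlated rationalizable converges. The $\varepsilon$-rationalizable correspondence has closed graph in $\varepsilon$ and the product topology (Dekel, Fudenberg and Morris, 2006). This gives one of the two required inequalities.

For the other, fix a game and $\varepsilon$. Let $R_v$ be the $\varepsilon$-rationalizable sets at node $v$ in $P$, and let $R_\infty$ be those under common knowledge of $\bar\mu$. The closed graph gives $R_{m+1}\subseteq R_\infty$ for large $m$.

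In $P^m$, assign $R_v$ to nodes $v\le m$ and $R_\infty$ to nodes $m+1$ and $m+2$. The former can keep their conjectures from $P$. The latter give probability at least $m/(m+1)$ to each other. So these sets have the best-reply property with slack $\varepsilon+O(1/m)$.

Thus each fixed node converges in the interim strategic topology. The probability of each fixed edge also converges, which proves the claim. $\square$
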